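# OPTIMAL ERROR EXPONENTS FOR MULTINOMIAL APPROXIMATIONS OF GAME OPTIONS IN LÉVY MARKETS

Claude

*Autonomous unpublished manuscript*

We construct recombining multinomial trees for general multi-asset exponential Lévy markets. With $n$ time steps they price game options with bounded Lipschitz path dependent payoffs within $n^{-1/3}$, up to a logarithmic factor. If the jumps have index $\beta$, the exponent becomes $\min(1/2,\,2/(3\beta))$, and for no $\beta$ can it be improved by an $n$-step model with independent increments. The trees also give nearly rational exercise times. The proofs rest on a general comparison theorem: if two processes with independent increments admit any coupling within $\varepsilon$, however anticipating, then the values of their Dynkin games with $N$ exercise dates differ by $O(\varepsilon\ln^2N)$.

**1. Introduction.** A game option [12] is an American option which its writer may cancel. If the holder exercises at time $t$, he receives $F_t$. If the writer cancels first, he pays $G_t\ge F_t$. If nobody stops before expiry, the payment is $H$. Under a pricing measure, the price is the value of this Dynkin game. For path dependent payoffs one computes it by backward recursion on a finite tree, and the question is how large the error is. Kifer [13] (see also the correction [10]) bounded it by $Cn^{-1/4}(\ln n)^{3/4}$ for binomial approximations of the Black–Scholes market with $n$ steps.

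That paper left two problems open. The first, raised in its introduction, is to find error estimates for multinomial approximations of general Lévy markets. The second, in its Remark 3.7, concerns the method. The Skorokhod embedding, used there as in Lamberton and Rogers [18], places both markets in one filtration, so that stopping times can be carried from one to the other. Much more accurate couplings exist [16, 22], but they look into the future, and it was not clear how to apply them to games.

Lattice methods for markets with jumps go back to Amin [2]. Their convergence for American options in Lévy markets was proved in [20, 21]. Dolinsky [8] proved convergence of game values under the extended weak convergence of Aldous [1], without a rate. For American options with Markovian payoffs in Merton's model, he obtained errors of order about $n^{-1/8}$ [9]. Rates for Markovian nonlocal equations are given in [6]. For diffusions, the Skorokhod embedding gives $n^{-1/4}$ in one dimension [5], and block by block couplings give smaller powers in several dimensions [14, 15]. The quantitative stability theory for optimal stopping in [4] also requires couplings that nearly respect the filtrations. We know of no earlier error estimate for path dependent game options in general Lévy markets.

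We solve both problems. Theorem 2.4 shows that no common filtration is needed: for processes with independent increments, a strong approximation of any kind yields an estimate for game values, at the cost of a squared logarithm. Theorem 2.1 uses it to obtain the error $n^{-\gamma}\ln^5n$, where $\gamma=\min(1/2,2/(3\beta))$, in any dimension and without regularity or nondegeneracy assumptions on the Lévy triplet. Thus the exponent is always at least $1/3$. It equals $1/2$ whenever $\beta\le4/3$, which covers the Merton, Kou, variance gamma and normal inverse Gaussian models. Theorem 2.3 shows that these exponents are optimal.

The threshold $\beta=4/3$ comes from counting jumps. A tree makes at most one jump per step, so it replaces a Poisson number of jumps with mean $r$ by a binomial number. The two counts differ by about $r^{3/2}/n$. Hence only about $n^{2/3}$ jumps can be reproduced, and those smaller than $n^{-2/(3\beta)}$ must be treated as diffusion.

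The proof of Theorem 2.4 combines randomized stopping [17] with a dyadic summation in the spirit of the Rademacher–Menshov inequality. Its main point is that the error at each dyadic block is proportional to the probability of stopping in that block. The Gaussian replacement of small jumps comes from [3], and its analysis by Zaitsev's theorem from [7]. To handle anisotropic jumps we use a form of the outlier removal lemma of [11].

Section 2 states the results. Section 3 proves Theorem 2.4 and reduces Theorem 2.1 to five lemmas, which are proved in Section 4. Section 5 treats exercise times and Section 6 the lower bounds.

**2. Preliminaries and main results.** The expiry date is $1$. Under the pricing measure the asset prices are $\exp(z^i+L^i_t)$, $i=1,\dots,d$, where

$$L_t=bt+\Sigma^{1/2}B_t+\int_0^t\!\!\int y\,\tilde N(ds,dy).$$

Here $B$ is a standard Brownian motion and $\tilde N$ is the compensated jump measure, with Lévy measure $\nu$. We assume that for some $K\ge1$ and $\beta\in[0,2]$,

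$$|b|+\|\Sigma\|+\int\big(|y|^2+e^{2|y|}\mathbb I_{|y|>1}\big)\nu(dy)\le K,\qquad \nu\{|y|>x\}\le Kx^{-\beta}\quad(0<x\le1).\tag{2.1}$$

For $\beta=2$ the second condition follows from the first. Put $\gamma=\min(1/2,2/(3\beta))$. The letter $C$ denotes constants depending only on $d$ and $K$.

Let $D_t$ be the space of càdlàg paths $\upsilon:[0,t]\to\mathbb R^d$. Fix a vector valued function $f$ on $[0,1]\times\mathbb R^d$, bounded by $1$ and 1-Lipschitz, and set $I_t(\upsilon)=\int_0^tf(s,\upsilon_s)\,ds$. For $\upsilon\in D_t$ and $\upsilon'\in D_{t'}$ put

$$\mathbf d(\upsilon,\upsilon')=\inf_\chi\,\sup_{s\le t}\big(|\chi(s)-s|+|\upsilon_s-\upsilon'_{\chi(s)}|+|I_s(\upsilon)-I_{\chi(s)}(\upsilon')|\big),$$

where $\chi$ runs over the increasing homeomorphisms of $[0,t]$ onto $[0,t']$. For $f=0$ this is a Skorokhod distance.

The discounted payoffs are functionals $F_t\le G_t$ on $D_t$ and $H$ on $D_1$, with $F_1\le H\le G_1$. We call them *admissible* if they are bounded by $1$ in absolute value and

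$$|F_t(\upsilon)-F_{t'}(\upsilon')|\le\mathbf d(\upsilon,\upsilon'),\qquad |F_t(\upsilon)-F_s(\upsilon)|\le t-s+\sup_{u\in[s,t]}|\upsilon_u-\upsilon_s|\quad(s\le t),\tag{2.2}$$

with the same inequalities for $G$ and the first one for $H$. In particular, they are 2-Lipschitz in the uniform metric.

After normalization, this class contains all bounded Lipschitz functions of time, current log-prices, running extrema, drawdowns and running integrals. American options correspond to $G\equiv1$. Unbounded payoffs are treated in Remark 3.6. Some continuity under time changes is unavoidable when there are jumps, since a functional that is Lipschitz only in the uniform metric can detect whether the jump times are rational.

For $\upsilon\in D_t$ and a process $X$, let $\upsilon\oplus X$ be the path equal to $\upsilon$ on $[0,t]$ and to $\upsilon_t+X_s-X_t$ for $s\ge t$. The value of the game after the history $\upsilon$ is

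$$v(t,\upsilon)=\inf_\sigma\sup_\tau ER(\sigma,\tau),\qquad R(\sigma,\tau)=G_\sigma\mathbb I_{\sigma<\tau}+F_\tau\mathbb I_{\tau\le\sigma,\,\tau<1}+H\mathbb I_{\sigma=\tau=1}.$$

Here $\sigma,\tau$ are stopping times with values in $[t,1]$, and the payoffs are evaluated on $\upsilon\oplus L$. The price of the option is $V=v(0,z)$.

Now let $X$ have independent increments, and fix dates $0=t_0<\dots<t_N$. For a functional $\varphi$ and $\upsilon\in D_{t_k}$ write $E_k^X\varphi(\upsilon)=E\varphi(\upsilon\oplus X)$. The game with these exercise dates has the values

$$v_N^X=H,\qquad v_k^X=\min\big(G_{t_k},\max(F_{t_k},E_k^Xv^X_{k+1})\big).\tag{2.3}$$

We next define the trees. Since (2.1) remains true when $\beta$ increases, we replace $\beta$ by $\max(\beta,4/3)$ in the construction. Put $h=1/n$, $t_k=kh$ and $\delta=n^{-\gamma}$, so that $\delta^{-\beta}=n^{2/3}$. By (2.1),

$$r:=\nu\{|y|>\delta\}\le Kn^{2/3},\qquad \int_{|y|>\delta}|y|\,\nu(dy)\le C\delta n^{2/3}.\tag{2.4}$$

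We take $n\ge3$ so large that $p=rh\le1/2$. Let $\phi(y)$ be a point of $n^{-2}\mathbb Z^d$ nearest to $y$ if $|y|\le\ln n$, and let $\phi(y)=0$ otherwise. Set

$$X^{(n)}_t=\sum_{k\le nt}\big(hb_n+\sqrt h\,\Sigma_n^{1/2}\xi_k+\phi(J_k)\big),\qquad \Sigma_n=\Sigma+\int_{|y|\le\delta}yy^{\top}\nu(dy).\tag{2.5}$$

The variables $\xi_k,J_k$ are all independent, and $\xi_k$ is uniform on $\{-1,1\}^d$. With probability $1-p$ we have $J_k=0$; otherwise $J_k$ has the law $r^{-1}\nu|_{\{|y|>\delta\}}$. The vector $b_n$ is determined by

$$E\exp X_1^{(n),i}=E\exp L_1^i,\qquad i=1,\dots,d,$$

so discounted prices are martingales in the tree whenever they are in the market.

This is a binomial tree with Bernoulli jumps, of the kind used in [2, 9]. It recombines, and $X^{(n)}_{t_k}$ takes polynomially many values. Write $v^{(n)}_k$ for the values (2.3) with $X=X^{(n)}$ and $N=n$, and put $V^{(n)}=v_0^{(n)}(z)$.

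THEOREM 2.1. *Under (2.1), for all admissible payoffs,*

$$|V-V^{(n)}|\le Cn^{-\gamma}\ln^5n .$$

*The same bound holds for $|v(t_k,\upsilon)-v_k^{(n)}(\upsilon)|$, uniformly in $k$ and $\upsilon\in D_{t_k}$.*

Exercise times for the Lévy market are obtained by feeding the observed path into the values of the tree.

THEOREM 2.2. *Let $\varepsilon_n=C_1n^{-\gamma}\ln^5n$ with a suitable $C_1=C_1(d,K)$. Evaluating all functionals on $z+L$, put*

$$\sigma_n=\min\{t_k:v_k^{(n)}\ge G_{t_k}-\varepsilon_n\}\wedge1,\qquad \tau_n=\min\{t_k:v_k^{(n)}\le F_{t_k}+\varepsilon_n\}\wedge1 .$$

*Then*

$$\sup_\tau ER(\sigma_n,\tau)-4\varepsilon_n\le V\le\inf_\sigma ER(\sigma,\tau_n)+4\varepsilon_n .$$

By an *$n$-step model* we mean any process that starts at zero, has independent increments and is constant on each $[t_k,t_{k+1})$. Its steps need not be identically distributed or finitely valued. The exact skeleton $L_{[nt]/n}$ is an example.

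THEOREM 2.3. *For each $\beta\in[0,2]$ there is a one-dimensional Lévy process $L$ satisfying (2.1), with $e^L$ a martingale, such that the following holds for infinitely many $n$. Every $n$-step model misprices some option with admissible payoffs by at least $n^{-\gamma}/\ln n$.*

Thus $\gamma$ is the best exponent for the class (2.1). We have not optimized the power of the logarithm, and particular markets or payoffs may allow faster convergence (see Remark 3.7).

The upper bounds depend on the following theorem, which does not use (2.1) or (2.2).

THEOREM 2.4. *Let $X$ and $Y$ be càdlàg processes in $\mathbb R^d$ with independent increments. Let the Borel payoffs $F_{t_k}\le G_{t_k}$ and $H$ in (2.3) be bounded by $M$ in absolute value and 1-Lipschitz in the uniform metric. Suppose that $X$ and $Y$ can be defined on one probability space so that*

$$P\Big\{\sup_{t\le t_N}|X_t-Y_t|>\varepsilon\Big\}\le\rho .$$

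*Then, with an absolute constant $C$,*

$$\sup_{k,\upsilon}|v_k^X(\upsilon)-v_k^Y(\upsilon)|\le C(\varepsilon+NM\rho)\ln^2(N+1).$$

Nothing is assumed about how the coupling treats the two filtrations. A date by date comparison in (2.3) would lose a factor $N$ instead of $\ln^2(N+1)$.

**3. Auxiliary lemmas.** We begin with Theorem 2.4, which takes over the role of Lemma 3.1 in [13].

PROOF OF THEOREM 2.4. After doubling $\varepsilon$, we may assume that on every interval $[t_k,t_l]$ the increments of $X$ and $Y$ can be coupled within $\varepsilon$ outside an event of probability $\rho$. We may also assume $0<\varepsilon\le M$. Put

$$\bar\varepsilon=\varepsilon+NM\rho,\qquad\lambda=160\,\bar\varepsilon\ln(N+1),\qquad u=v^X .$$

If $\varphi$ is bounded by $M$ and $\Lambda$-Lipschitz with $\Lambda\ge1$, then

$$|E_k^X\varphi-E_k^Y\varphi|\le\Lambda\varepsilon+2M\rho\le2\Lambda\bar\varepsilon.\tag{3.1}$$

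By (2.3), $u_k$ is 1-Lipschitz, and $u_k\le E_k^Xu_{k+1}$ wherever $u_k>F_{t_k}$. By symmetry it suffices to bound $u-v^Y$ from above.

*Step 1: a randomized holder.* For $k<N$ put $\alpha_k=\exp(-(u_k-F_{t_k})/\lambda)\in(0,1]$. Define $w_N=H$ and

$$w_k=\alpha_ku_k+(1-\alpha_k)\min(u_k,E_k^Yw_{k+1})=u_k-(1-\alpha_k)g_k,\qquad g_k=(u_k-E_k^Yw_{k+1})^+ .$$

Then $w\le u$ and $|w|\le M$. We claim that

$$w_k\le v_k^Y+c_k,\qquad c_k=\lambda\ln(N-k+1).\tag{3.2}$$

This is clear for $k=N$. Suppose it holds for $k+1$. Since $u_k\le G_{t_k}$, we have $\min(u_k,E_k^Yw_{k+1})\le v_k^Y+c_{k+1}$. Writing $\alpha_k=e^{-x}$, we also have $u_k\le v_k^Y+\lambda x$. Hence

$$w_k-v_k^Y\le c_{k+1}+e^{-x}(\lambda x-c_{k+1})\le c_{k+1}+\lambda e^{-1-c_{k+1}/\lambda}=c_{k+1}+\frac{\lambda}{e(N-k)}\le c_k ,$$

which proves (3.2). It remains to show that $D:=\sup_{k,\upsilon}(u_k-w_k)$ is at most $\lambda$. Note that $D\le2M$.

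*Step 2: regularity of $w$.* Put $\Lambda=1+2(D+2\bar\varepsilon)/\lambda$. Where $\alpha_k<1$, inequality (3.1) gives

$$u_k\le E_k^Xu_{k+1}\le E_k^Yw_{k+1}+D+2\bar\varepsilon ,$$

so $g_k\le D+2\bar\varepsilon$ there.

Take two histories in $D_{t_k}$ at uniform distance at most $\ell$. Mark the values at the second one by primes, and order them so that $\alpha_k\ge\alpha_k'$. Write $c=E_k^Yw_{k+1}$. Then

$$g_k-g_k'=\kappa\big((u_k-u_k')-(c-c')\big)$$

for some $\kappa\in[0,1]$, and we take $\kappa=1$ if $g_k,g'_k>0$. With $s_k=1-\kappa(1-\alpha_k)\ge\alpha_k$,

$$w_k-w_k'=(1-s_k)(c-c')+s_k(u_k-u_k')+(\alpha_k-\alpha_k')g_k' .$$

Here $0\le\alpha_k-\alpha_k'\le2\ell\alpha_k/\lambda$, and the last term vanishes unless $\alpha_k'<1$. Therefore

$$|w_k-w_k'-(1-s_k)(c-c')|\le s_k\Lambda\ell.\tag{3.3}$$

Moreover, $s_k=\max(\alpha_k,\alpha_k')$ unless $w_k=u_k$ at one of the two histories.

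Continue both histories with the same increments of $Y$, which preserves their distance. Backward induction in (3.3) shows that every $w_k$ is $\Lambda$-Lipschitz. For $m<l$ put $a_{m,l}=w_m-E_m^Yw_l$. Iterating (3.3) from $m$ to $l$ gives

$$|a_{m,l}-a_{m,l}'|\le2\Lambda\ell\;E\Big(1-\prod_{m\le j<l}(1-s_j)\Big),\tag{3.4}$$

where the $s_j$ are evaluated along the two continuations.

*Step 3: dyadic summation.* Put $\eta=2(1+\Lambda)\varepsilon$. Let $\pi_j=1$ where $u_j-w_j\le\eta$, and let $\pi_j=\alpha_j$ elsewhere. We view $\pi_j$ as the probability of stopping at $t_j$. For $k<l$ define

$$\Pi_{k,l}=\prod_{k\le j<l}(1-\pi_j),\qquad q_{k,l}=1-E_k^X\Pi_{k,l},\qquad U_{k,l}=(E_k^X-E_k^Y)w_l,$$

$$\mathcal E_{k,l}=\sum_{k\le j<l}E_k^X\big(\Pi_{k,j+1}U_{j,j+1}\big),\qquad \mathcal R_{k,l}=\mathcal E_{k,l}-U_{k,l}.$$

By (3.1), $|U_{k,l}|\le2\Lambda\bar\varepsilon$. For $k<m<l$,

$$\mathcal E_{k,l}=\mathcal E_{k,m}+E_k^X(\Pi_{k,m}\mathcal E_{m,l}),\qquad q_{k,l}=q_{k,m}+E_k^X(\Pi_{k,m}q_{m,l}),$$

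$$U_{k,l}=U_{k,m}+E_k^XU_{m,l}-(E_k^X-E_k^Y)a_{m,l}.$$

Consequently,

$$\mathcal R_{k,l}=\mathcal R_{k,m}+E_k^X(\Pi_{k,m}\mathcal R_{m,l})-E_k^X\big((1-\Pi_{k,m})U_{m,l}\big)+(E_k^X-E_k^Y)a_{m,l}.\tag{3.5}$$

The third term on the right is at most $2\Lambda\bar\varepsilon\,q_{k,l}$ in absolute value. We claim that

$$|(E_k^X-E_k^Y)a_{m,l}|\le4\Lambda\varepsilon\,q_{k,l}+6\Lambda M\rho.\tag{3.6}$$

Couple the increments of $X$ and $Y$ on $[t_k,t_m]$, and independently on $[t_m,t_l]$. Failure of the first coupling contributes at most $4M\rho$. Otherwise apply (3.4), with $\ell=\varepsilon$, to the two histories at time $t_m$. Failure of the second coupling then contributes at most $2\Lambda\varepsilon\rho\le2\Lambda M\rho$.

If both couplings succeed, the two continuations in (3.4) stay within $2\varepsilon$ of the path driven by $X$ throughout. Evaluate $\pi_j$ on that path. If $w_j=u_j$ on one of the continuations, then $\pi_j=1$ by the choice of $\eta$. If not, then $s_j\le e^{4\varepsilon/\lambda}\pi_j\le2\pi_j$. Thus $s_j\le\bar s_j:=\min(1,2\pi_j)$ in all cases. Since $\bar s_j\ge\pi_j$,

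$$1-\prod_{m\le j<l}(1-s_j)\le\sum_{m\le j<l}\bar s_j\prod_{m\le i<j}(1-\bar s_i)\le2(1-\Pi_{m,l})\le2(1-\Pi_{k,l}).$$

Taking expectations proves (3.6).

For a single step, $\mathcal R_{k,k+1}=-\pi_kU_{k,k+1}$ and $q_{k,k+1}=\pi_k$. Bisecting the interval and using (3.5) and (3.6), we obtain by induction on $i$ that

$$|\mathcal R_{k,l}|\le6\Lambda\bar\varepsilon(i+1)\,q_{k,l}+6\Lambda M\rho\,(l-k-1)\qquad\text{if }l-k\le2^i .$$

In particular,

$$|\mathcal E_{k,N}|\le\Lambda\bar\varepsilon\,\big(14+6\lceil\log_2N\rceil\big).\tag{3.7}$$

*Step 4: conclusion.* If $\pi_k=1$, then $u_k-w_k\le\eta$, because $\alpha_k=1$ forces $w_k=u_k$. If $\pi_k<1$, then $\pi_k=\alpha_k$, $g_k>0$ and $u_k\le E_k^Xu_{k+1}$. In both cases

$$u_k-w_k\le\pi_k\eta+(1-\pi_k)\big(E_k^X(u_{k+1}-w_{k+1})+U_{k,k+1}\big).$$

Iteration gives $u_k-w_k\le\eta+\mathcal E_{k,N}$. Since $\eta\le4\Lambda\bar\varepsilon$ and $\Lambda\le2+2D/\lambda$, inequality (3.7) yields

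$$D\le40\Lambda\bar\varepsilon\ln(N+1)=\frac{\lambda\Lambda}4\le\frac\lambda2+\frac D2 .$$

Hence $D\le\lambda$, and (3.2) completes the proof. □

We now state the lemmas leading to Theorem 2.1. The first allows us to change the exercise dates, by the rounding argument of [13, Lemma 3.6].

LEMMA 3.1. *Consider the game after a history in $D_t$, with admissible payoffs. Let it be driven by a Lévy process relative to a right continuous filtration, with mean and covariance per unit time bounded by $C$. Let $t=\theta_0<\dots<\theta_m=1$ be stopping times with gaps at most $\Delta$. The value of the game restricted to these times is within $C\sqrt\Delta$ of both $\inf\sup ER$ and $\sup\inf ER$. In particular, the unrestricted game has a value, which does not depend on the filtration.*

Next we replace the small jumps. Put

$$L'_t=b't+\Sigma_n^{1/2}B_t+\sum_{s\le t}\Delta L_s\,\mathbb I_{|\Delta L_s|>\delta},\qquad b'=b-\int_{|y|>\delta}y\,\nu(dy).$$

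This process has the same mean and covariance as $L$, and $|b'|\le C\delta n^{2/3}$ by (2.4). Let $v'(t,\upsilon)$ be the value of the continuous time game driven by $L'$.

LEMMA 3.2. *There is a coupling with $P\{\sup_{t\le1}|L_t-L_t'|>C\delta\ln^{5/2}n\}\le Cn^{-2}$.*

LEMMA 3.3. *For $t,t'\in(0,1)$, $\upsilon\in D_t$ and $\upsilon'\in D_{t'}$,*

$$|v'(t,\upsilon)-v'(t',\upsilon')|\le C\,\mathbf d(\upsilon,\upsilon')+C|t-t'|\big((1-t)^{-1/2}+\delta n^{2/3}\big).$$

To obtain at most one jump per step, we observe $L'$ at random times. Define $h'$ by $1-e^{-rh'}=p$, with $h'=h$ if $r=0$. Then $h'\le2h$. Let $\theta_0=0$, and let $\theta_{i+1}$ be the smaller of $\theta_i+h'$ and the first jump time of $L'$ after $\theta_i$. The gaps are i.i.d., and each ends with a jump with probability $p$. They satisfy

$$0<\theta_{i+1}-\theta_i\le2h,\qquad E(\theta_{i+1}-\theta_i)=h,\qquad\operatorname{Var}(\theta_{i+1}-\theta_i)\le4ph^2.\tag{3.8}$$

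Put $\hat L_t=L'_{\theta_{[nt]}}$. This process has independent increments.

LEMMA 3.4. *There is a coupling with $P\{\sup_{t\le1}|\hat L_t-X_t^{(n)}|>C\delta\ln^2n\}\le Cn^{-2}$.*

The clock $\theta_i$ drifts away from the calendar, and by Lemma 3.3 this is costly near expiry. We therefore reset it after each quarter of the remaining time. Let $\mathcal G_{k,l}\varphi$ be the result of running (2.3) for $X^{(n)}$ from the terminal payoff $\varphi$ at $t_l$ down to $t_k$.

LEMMA 3.5. *If $n-k\ge4$ and $l=k+[(n-k)/4]$, then*

$$\sup_\upsilon\big|v'(t_k,\upsilon)-\mathcal G_{k,l}v'(t_l,\cdot)(\upsilon)\big|\le C\delta\ln^4n .$$

PROOF OF THEOREM 2.1. Recall that $\sqrt h\le\delta$. Lemmas 3.1 and 3.2 and Theorem 2.4 give

$$|v(t_k,\upsilon)-v'(t_k,\upsilon)|\le C\delta\ln^{9/2}n .$$

It remains to compare $v'$ with $v^{(n)}$.

Suppose first that $n-k\le3$, and let $\bar\upsilon$ be the constant continuation of $\upsilon$. Up to an error $C(h+\text{oscillation of the path on }[t_k,1])$, every remaining payoff $F_s$ is at most $H(\bar\upsilon)$, every $G_s$ is at least $H(\bar\upsilon)$, and the terminal payoff equals $H(\bar\upsilon)$. The oscillation has mean at most $C\delta$ in both models; for the tree use (2.4) and (4.2) below. Since either player may decline to stop, both values are within $C\delta$ of $H(\bar\upsilon)$.

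For other $k$, the operator $\mathcal G_{k,l}$ does not increase uniform distances. By Lemma 3.5, the error at $t_k$ exceeds the error at $t_l$ by at most $C\delta\ln^4n$. At most $C\ln n$ such stages lead to the case $n-k\le3$. □

REMARK 3.6. Calls, Russian options and the integral options of [13] are unbounded. Capping the prices at a level $M\ge1$ makes them admissible after division by a constant multiple of $M$. It changes the payoffs by at most a constant times $\sum_i(\sup_te^{\upsilon_t^i}-M)^+$.

Suppose that $\int_{|y|>1}e^{q|y|}\nu(dy)<\infty$ for some $q\ge2$. The computation leading to (4.2), with $qy$ in place of $y$, bounds the $q$th moments of the prices in the trees uniformly in $n$. By Doob's inequality, capping changes both option prices by $O(M^{1-q})$. Optimizing in $M$ gives the error $O\big((n^{-\gamma}\ln^5n)^{1-1/q}\big)$. With bounded or Gaussian jumps, every exponent below $\gamma$ is thus attained.

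REMARK 3.7. If the payoffs are bounded Lipschitz functions of $(t,\upsilon_t,I_t(\upsilon))$ only, the exponent $1/2$ is attainable in every market (2.1). In (2.5) take $\delta=n^{-1/2}$ and $b_n=b'$. Replace $\phi(J_k)$ by the sum of $\phi(y)$ over all jumps $|y|>\delta$ in the $k$th period, discarding the sum if there are more than $C\ln n$ of them.

The proof of Lemma 3.2 applies to this $\delta$. Together with (4.1) it couples the new tree with $L_{[nt]/n}$ within $Cn^{-1/2}\ln^{5/2}n$, outside probability $Cn^{-2}$. Replacing $L$ by $L_{[nt]/n}$ changes the payoffs at the dates $t_k$ by at most a constant times $\int_0^1|L_s-L_{[ns]/n}|\,ds$, which has mean $O(\sqrt h)$. Lemma 3.1 and Theorem 2.4 now give the error $O(n^{-1/2}\ln^{9/2}n)$.

**4. Proving the estimates.** We use the following strong approximation theorems. Let $\zeta_1,\dots,\zeta_m$ be i.i.d. centered vectors in $\mathbb R^d$ with identity covariance. In the two cases below they can be coupled with i.i.d. standard normal vectors $g_i$ so that

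$$P\Big\{\max_{k\le m}\Big|\sum_{i\le k}(\zeta_i-g_i)\Big|>C(\ln(m+1)+x)\Big\}\le e^{-x},\qquad x\ge1,\tag{4.1}$$

with $C$ depending only on $d$.

The first case is that of independent random signs [16]. The second is Zaitsev's theorem [22]. It applies when $\psi(z)=\ln Ee^{\langle z,\zeta_1\rangle}$ is analytic for $|z|<1/e$ and satisfies $|\partial_a\partial_c^2\psi(z)|\le e|a||c|^2$ there, for all directions $a,c$. By the Lévy–Khintchine formula, this holds for the unit increments of a Lévy martingale with identity covariance and jumps bounded by $1$.

PROOF OF LEMMA 3.1. The restricted game has a saddle point $(\sigma^*,\tau^*)$, given by backward recursion. For a stopping time $\tau$, let $\bar\tau$ be the first $\theta_i\ge\tau$. Let $\omega_\tau$ be $\Delta$ plus the oscillation of the driving process on $[\tau,\tau+\Delta]$. By the strong Markov property and Doob's inequality, $E\omega_\tau\le C\sqrt\Delta$.

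If $\sigma^*<\tau$, then $R(\sigma^*,\tau)=R(\sigma^*,\bar\tau)$. If $\tau\le\sigma^*$, then $\bar\tau\le\sigma^*$. Using (2.2) and $F_1\le H$, we get in both cases

$$R(\sigma^*,\tau)\le R(\sigma^*,\bar\tau)+\omega_\tau .$$

If $\tau^*\le\sigma$, then $R(\sigma,\tau^*)=R(\bar\sigma,\tau^*)$. If $\sigma<\tau^*$, then $\bar\sigma\le\tau^*$, so $R(\bar\sigma,\tau^*)\le G_{\bar\sigma}$. Hence

$$R(\sigma,\tau^*)\ge R(\bar\sigma,\tau^*)-\omega_\sigma .$$

These inequalities give the estimate. For deterministic dates the restricted value is (2.3) in any filtration, and refining the dates proves the last assertion. □

PROOF OF LEMMA 3.2. We must couple the compensated sum of the jumps of size at most $\delta$ with a Brownian motion of the same covariance. We split the Lévy measure into pieces and couple these independently.

Consider a piece $\mu$, and put $\Gamma=n^{-2}\mathrm{Id}+\int yy^\top d\mu$. Suppose that

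$$\langle\Gamma^{-1}y,y\rangle\le s\quad\mu\text{-a.e.},\qquad 1/s\le Cn^6 .$$

Add an independent Brownian motion with covariance $n^{-2}\mathrm{Id}$ to the compensated jumps, and call the sum $Z$. The process $(s\Gamma)^{-1/2}Z_{su}$, $u\ge0$, has identity covariance and jumps bounded by $1$. Apply (4.1) at the integer times up to $\lceil1/s\rceil$. The oscillations between these times have exponential tails. Undoing the scaling and removing the added Brownian motion from both sides, we couple the piece with error

$$C\sqrt{s\|\Gamma\|}\,\ln n+Cn^{-1}\ln n$$

outside probability $Cn^{-3}$.

For the jumps with $|y|\le n^{-3}$ we can take $s=n^{-4}$, and the error is below $C\delta$. The remaining measure has mass at most $Kn^6$.

Let $\mu$ be any part of this remainder, with mass $m>1$. For measurable $w$ with $0\le w\le1$, put $\Gamma_w=n^{-2}\mathrm{Id}+\int yy^\top w\,d\mu$. The values of $\ln\det\Gamma_w$ lie in an interval of length $C_2\ln n$, where $C_2=C_2(d,K)\ge1$. Take $s=2C_2m^{-1}\ln n$, and choose $w$ to minimize

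$$\ln\det\Gamma_w-s\int w\,d\mu .$$

A minimizer exists by weak compactness. Comparison with $w\equiv1$ gives $\int w\,d\mu\ge m/2$. Differentiating as $w$ is decreased on an arbitrary set gives $\langle\Gamma_w^{-1}y,y\rangle\le s$ for $w\mu$-almost every $y$. Also,

$$s\|\Gamma_w\|\le s(n^{-2}+m\delta^2)\le C\delta^2\ln n .$$

So the piece $w\mu$ can be coupled with error $C\delta\ln^{3/2}n$, and removing it at least halves the mass.

After $C\ln n$ repetitions the remaining mass is at most $1$. Outside probability $Cn^{-3}$, this last piece and its Brownian counterpart are both bounded by $C\delta\ln n$. Adding the errors proves the lemma. □

PROOF OF LEMMA 3.3. Put $a=1-t$ and $a'=1-t'$, and parametrize both remaining time intervals linearly by $u\in[0,1]$. Use one Brownian motion, multiplied by $\sqrt a$ and by $\sqrt{a'}$ respectively. Use common jumps with intensity $\min(a,a')\,\nu|_{\{|y|>\delta\}}$, and add independent jumps to the longer interval.

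The resulting continuations $Z,Z'$ are Lévy processes in a common filtration. By Lemma 3.1, both values can be computed over the same set of stopping times. By (2.4) and $|\sqrt a-\sqrt{a'}|\le|t-t'|/\sqrt a$,

$$E\sup_{u\le1}|Z_u-Z_u'|\le C|t-t'|\big(a^{-1/2}+\delta n^{2/3}\big).$$

Extend a nearly optimal homeomorphism for $\mathbf d(\upsilon,\upsilon')$ linearly from $[t,1]$ onto $[t',1]$. Since $f$ is bounded and Lipschitz, and $|t-t'|\le\mathbf d(\upsilon,\upsilon')$, the two histories at any $u$ are at distance at most $C(\mathbf d(\upsilon,\upsilon')+\sup|Z-Z'|)$. The result follows from (2.2). □

PROOF OF LEMMA 3.4. We first compare the drifts. Put $m_i=\int_{|y|>\delta}(e^{y_i}-1)\nu(dy)$, so that $|m_i|\le C\delta n^{2/3}$. Replacing $y$ by $\phi(y)$ in the integrand changes $m_i$ by at most $C/n$. Taylor's formula gives

$$\ln Ee^{L_1^i}=b_i'+\tfrac12(\Sigma_n)_{ii}+m_i+O(\delta),$$

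$$\ln Ee^{X_1^{(n),i}}=b_{n,i}+\tfrac12(\Sigma_n)_{ii}+m_i+O(h+hm_i^2).$$

Since $\delta\le n^{-1/3}$, we have $hm_i^2\le C\delta^2n^{1/3}\le C\delta$. Therefore

$$|b_n-b'|\le C\delta.\tag{4.2}$$

Take $J_i$ to be the jump of $L'$ at $\theta_i$. These variables have the joint law required in (2.5). Outside probability $Cn^{-2}$ none of $J_1,\dots,J_n$ exceeds $\ln n$ in norm, and then the total rounding error is at most $C/n$.

By (3.8) and the inequalities of Bernstein and Hoeffding, outside probability $Cn^{-2}$,

$$\max_{i\le n}|\theta_i-ih|\le Cn^{-2/3}\sqrt{\ln n},\qquad|\theta_j-\theta_i-(j-i)h|\le Qh\sqrt{j-i}\quad(i<j\le n),\tag{4.3}$$

where $Q=C\sqrt{\ln n}$. By the first bound and (4.2), the drift terms $b'\theta_i$ and $ihb_n$ differ by at most $C\delta\sqrt{\ln n}$.

For the Gaussian parts, condition on the jumps and the clock, and assume (4.3). We construct $W_i=B_{\theta_i}$ and $W_i'=B'_{ih}$, where $B'$ is another Brownian motion, by successive bisection with the same standard normal vectors. Start with $W_n=\sqrt{\theta_n}\,g$ and $W'_n=g$. Their difference is at most $Q\sqrt h\,|g|$.

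If the values at $i<j$ are known and $\ell=j-i\ge2$, put $o=[(i+j)/2]$ and

$$W_o=W_i+\kappa(W_j-W_i)+\varsigma g_o,\qquad\kappa=\frac{\theta_o-\theta_i}{\theta_j-\theta_i},\qquad\varsigma^2=\kappa(1-\kappa)(\theta_j-\theta_i).$$

Define $W'_o$, $\kappa'$ and $\varsigma'$ in the same way from the uniform clock. We have $|\kappa-\kappa'|\le CQ/\sqrt\ell$. This is trivial if $\ell\le4Q^2$, and otherwise it follows from (4.3), since then $\theta_j-\theta_i\ge\ell h/2$. Hence $|\varsigma^2-\varsigma'^2|\le CQh\sqrt\ell$. As $\varsigma'^2\ge2\ell h/9$, we get $|\varsigma-\varsigma'|\le CQ\sqrt h$. Now

$$W_o-W'_o=(1-\kappa)(W_i-W_i')+\kappa(W_j-W_j')+(\kappa-\kappa')(W_j'-W_i')+(\varsigma-\varsigma')g_o .$$

Outside probability $Cn^{-2}$, all the normal vectors are bounded by $C\sqrt{\ln n}$, and all the increments $W'_j-W'_i$ by $C\sqrt{\ell h\ln n}$. Each of the $C\ln n$ levels of bisection then adds at most $CQ\sqrt{h\ln n}$ to the error. Thus

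$$\max_i|W_i-W'_i|\le C\sqrt h\ln^2n .$$

The construction makes sense for every clock, and the conditional law of $W'$ is always the same. So $W'$ is independent of the clock and the jumps. Finally, (4.1) couples $W'$ with $\sqrt h\sum_{k\le i}\xi_k$ within $C\sqrt h\ln n$, and the signs can be kept independent of the jumps. □

PROOF OF LEMMA 3.5. Put $m=l-k$, and restart $L'$ and the clock $\theta_i$ at time $t_k$. Since $\theta_m\le2mh$, we have $t_k+\theta_m<1$. Apply Lemma 3.1 to the dates $t_k+\theta_i$, $i\le m$, followed by $n$ equally spaced dates in the remaining interval. Apply it once more to the game on that remaining interval. Up to $C\sqrt h$, the value $v'(t_k,\upsilon)$ then equals that of the discrete game with exercise dates $t_k+\theta_i$, $i<m$, and terminal payoff $v'(t_k+\theta_m,\cdot)$.

Let $\upsilon^i$ be the true history at time $t_k+\theta_i$. Let $\hat\upsilon^i\in D_{t_{k+i}}$ be $\upsilon$ continued by the increments of $\hat L$. Compare them by the homeomorphism that fixes $[0,t_k]$, sends $t_{k+j}$ to $t_k+\theta_j$, and is linear in between.

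The time displacement is at most $A_1=\max_{j\le m}|\theta_j-jh|$. By (3.8) and Doob's inequality,

$$EA_1\le4h\sqrt{mp}\le Cn^{-2/3}.$$

The process $L'$ has no jumps inside the gaps. So the space displacement $A_2$ is at most $2h|b'|$ plus a multiple of the Brownian modulus of continuity at scale $2h$. This gives $EA_2\le C\delta\sqrt{\ln n}$.

Up to $C(h+A_1+A_2)$, the running integrals differ by the partial sums of

$$f\big(t_{k+j},\hat\upsilon^j_{t_{k+j}}\big)\,(\theta_{j+1}-\theta_j-h).$$

These are martingale differences, so the largest partial sum has mean at most $4h\sqrt{mp}$. Altogether,

$$E\max_{i\le m}\mathbf d(\upsilon^i,\hat\upsilon^i)\le C\delta\sqrt{\ln n}.$$

For the terminal payoff we use Lemma 3.3 with $t=t_l$. Since $1-t_l\ge3mh$,

$$E|\theta_m-mh|\,\big((1-t_l)^{-1/2}+\delta n^{2/3}\big)\le C\sqrt{hp}+Ch\sqrt r\,\delta n^{2/3}\le C\delta .$$

The values of two games with the same stopping rules differ by at most the expected maximal difference of their payoffs. At a cost of $C\delta\sqrt{\ln n}$ we may therefore use the payoffs $F_{t_{k+i}}(\hat\upsilon^i)$, $G_{t_{k+i}}(\hat\upsilon^i)$ and $v'(t_l,\hat\upsilon^m)$.

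These depend only on $\hat L$, whose steps are independent of the past. So the new value is given by (2.3) for $\hat L$. The terminal payoff $v'(t_l,\cdot)$ is bounded by $1$ and 2-Lipschitz in the uniform metric. By Theorem 2.4 and Lemma 3.4, replacing $\hat L$ by $X^{(n)}$ costs at most $C\delta\ln^4n$. □

**5. Exercise times.** Let $v_k^L$ be the values (2.3) for $L$ with the dates $t_k=k/n$.

PROOF OF THEOREM 2.2. By Theorem 2.1 and Lemma 3.1, we can choose $C_1$ so that $\varepsilon_n$ bounds $|v_k^{(n)}-v_k^L|$, $|V-v_0^L(z)|$, and the rounding costs $E\omega_\tau$ from the proof of Lemma 3.1.

Before $\sigma_n$ we have $v_k^L<G_{t_k}$, and so $v_k^L\ge E_k^Lv_{k+1}^L$. Thus $v^L$ stopped at $\sigma_n$ is a supermartingale. If $\sigma_n=t_k<1$, then $G_{t_k}\le v_k^L+2\varepsilon_n$. Also $F_{t_k}\le v_k^L$ and $H=v_n^L$. Optional sampling gives

$$ER(\sigma_n,\tau)\le v_0^L(z)+2\varepsilon_n$$

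for every $\tau$ with values in the grid. Rounding an arbitrary $\tau$ upward, as in Lemma 3.1, yields $ER(\sigma_n,\tau)\le V+4\varepsilon_n$.

Similarly, $v^L$ stopped at $\tau_n$ is a submartingale, and $F_{t_k}\ge v_k^L-2\varepsilon_n$ if $\tau_n=t_k<1$. Rounding $\sigma$ upward gives $ER(\sigma,\tau_n)\ge V-4\varepsilon_n$. □

**6. Lower bounds.** We take $d=1$, $z=0$, $f=0$, $F\equiv-1$ and $G\equiv1$. The price is then the expectation of $H$. Call $H$ a *test* if $|H|\le1$ and $H$ is 1-Lipschitz for the metric $\mathbf d$. Throughout, $X$ is an $n$-step model with steps $x_1,\dots,x_n$.

We use the Hoffmann-Jørgensen inequality [19, Proposition 6.8]. If $\zeta_k$ are independent and symmetric, and $P\{|\sum\zeta_k|>t\}\le1/24$, then

$$E\Big|\sum\zeta_k\Big|\le C\big(E\max_k|\zeta_k|+t\big)$$

with an absolute constant $C$.

PROOF OF THEOREM 2.3. *The case $\beta\le4/3$.* Take $L_t=B_t-t/2$. Suppose that $X$ prices all tests within $cn^{-1/2}$, where $c<1$. The test $\frac12\min(1,\text{largest absolute jump})$ shows that

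$$P\big\{\max_k|x_k|>\sqrt{c/n}\big\}\le2\sqrt c .$$

The sum of the steps truncated at this level has variance at most $c$. Hence $X_1$ lies within $c^{1/4}$ of some constant $a$ with probability at least $1-3\sqrt c$. For small $c$, the test $\min(1,|\upsilon_1-a|)$ gives a contradiction. So the error is at least a fixed multiple of $n^{-1/2}$.

*The case $\beta>4/3$.* Put $c=1/300$ and $y_0=1/2$, and let $A$ be a large absolute constant, chosen below. We define $n_j,r_j,y_j$ inductively. For a large integer $n_j$, choose $r_j\in[An_j^{2/3},2An_j^{2/3}]$ such that $2\pi\sqrt{r_j}$ is an integer. Let $M_j$ be the least positive integer for which

$$y_j:=\frac{y_{j-1}}{2\pi\sqrt{r_j}\,M_j}\le y_{j-1}^3\,r_j^{-1/\beta}.$$

Then $y_j\ge\frac13y_{j-1}^3r_j^{-1/\beta}$. We can therefore take $n_j$ so large that $cy_j/2\ge n_j^{-\gamma}/\ln n_j$ and $r_j\ge2r_{j-1}$.

Let $L$ have no Gaussian part, the Lévy measure $\sum_{j\ge1}r_j\delta_{y_j}$, and the drift that makes $e^L$ a martingale. Since $r_j\le y_j^{-\beta}$ and $r_jy_j^2\le y_{j-1}^6$, condition (2.1) holds.

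Fix a large $j$, and write $n,r,y$ for $n_j,r_j,y_j$. Remove from $L$ the compensated jumps of size less than $y$, and call the result $\tilde L$. By Doob's inequality, this changes the price of a test by at most $3y^3\le cy/2$. It thus suffices to derive a contradiction from

$$|EH(X)-EH(\tilde L)|\le cy\qquad\text{for all tests }H.\tag{6.1}$$

The paths of $\tilde L$ lie in the set $\mathcal Z$ of paths that start at zero, have a fixed slope $-\mu$, and have finitely many jumps with sizes in $\mathcal Y=\{0,y_1,\dots,y_j\}$. Distinct points of $\mathcal Y$ are at least $y$ apart. Write $x_k=e_k+\zeta_k$, where $e_k$ is the point of $\mathcal Y$ nearest to $x_k$, with ties resolved by a fixed rule. Let $N'$ count the $k$ with $e_k=y$. Let $N$ be the number of jumps of $\tilde L$ of size $y$, a Poisson variable with mean $r$.

*The endpoint is nearly determined by the jumps.* Put $\Phi=\mathbf d(X,\mathcal Z)$. By (6.1), $E\min(1,\Phi)\le cy$. Always $|\zeta_k|\le2\Phi$. On $\{\Phi<y/4\}$, the nonzero $e_k$ are exactly the jumps of a nearby path in $\mathcal Z$, and so

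$$Z:=\mu+\sum_k\zeta_k\quad\text{satisfies}\quad|Z|<y/4 .$$

Let $Z^*$ be obtained from $Z$ by deleting the terms with $|\zeta_k|>1$. Then $P\{Z^*\ne Z\}\le2cy$, the largest remaining $|\zeta_k|$ has mean at most $2cy$, and $P\{|Z^*|\ge y/4\}\le6c=1/50$. The Hoffmann-Jørgensen inequality, applied to the difference of two independent copies of $Z^*$, gives $E|Z^*|\le Cy$. Hence

$$E\min(1,|Z|)\le Cy .$$

Since $y\sqrt r\le1$, the real and imaginary parts of

$$y\sqrt r\,\exp\Big(\frac{i(\upsilon_1+\mu)}{y\sqrt r}\Big)$$

are tests. By construction, $y_1,\dots,y_{j-1}$ are integer multiples of $2\pi y\sqrt r$, so these jumps do not affect them. From (6.1) and the bound on $Z$ we obtain

$$\big|Ee^{iN'/\sqrt r}-Ee^{iN/\sqrt r}\big|\le C_3/\sqrt r,\tag{6.2}$$

where $C_3$ is absolute and, in particular, independent of $A$.

*The mean of $N'$ is close to $r$.* Let $\mathcal Z_1\subset\mathcal Z$ consist of the paths whose number of jumps of size $y$ is within $10\sqrt r$ of $r$. Apply (6.1) to $\min(y/4,\mathbf d(\cdot,\mathcal Z_1))$. Chebyshev's inequality for $N$ gives

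$$P\{|N'-r|>10\sqrt r\}\le\tfrac1{100}+4c<\tfrac15 .$$

The variable $N'$ is a sum of independent indicators, with probabilities $p_k$ say. Its variance is at most its mean $m=\sum p_k$. Another use of Chebyshev's inequality gives $|m-r|\le10\sqrt r+2\sqrt m$. Thus $|m-r|\le13\sqrt r$ for large $j$.

*The variance of $N'$ is too small.* Put $V_k=p_k(1-p_k)$. We have $\sum p_k^2\ge m^2/n$ and $r^2/n\ge A^{3/2}\sqrt r$. For large $A$ and $j$, it follows that

$$\sum_kV_k\le r+13\sqrt r-\frac{r^2}{2n}\le r-\tfrac13A^{3/2}\sqrt r .$$

Let $\varkappa=2(1-\cos r^{-1/2})$, which lies in $[1/(2r),1/r]$. Then

$$|Ee^{iN/\sqrt r}|^2=e^{-\varkappa r}\ge e^{-1}.$$

On the other hand, since $\ln(1-x)\ge-x-x^2$ for $0\le x\le1/2$,

$$\ln|Ee^{iN'/\sqrt r}|^2=\sum_k\ln(1-\varkappa V_k)\ge-\varkappa r+\frac{A^{3/2}}{6\sqrt r}-\frac1r .$$

For large $j$ the two squared moduli therefore differ by at least $A^{3/2}/(20\sqrt r)$. By (6.2) they differ by at most $2C_3/\sqrt r$. This is a contradiction once $A^{3/2}>40C_3$, and the proof is complete. □
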